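\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[linktocpage=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ul}{\underline}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of low regularity well-posedness\\ for incompressible neo-Hookean materials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the Cauchy problem for an incompressible neo-Hookean solid filling $\R^d$, $d=2,3$, with velocity and displacement gradient in $H^s$. Let $s_0=7/4$ if $d=2$ and $s_0=2$ if $d=3$. Andersson and Kapitanski proved local existence and uniqueness for $s>s_0$ under an additional H\"older condition on the data, and continuous dependence in a smaller range of $s$. We give a short proof of their theorem. It treats both dimensions at once, needs no H\"older condition, and yields continuous dependence for all $s>s_0$. The main step is to write the pressure equation in Lagrangian coordinates, in divergence form and with coefficients polynomial in the deformation gradient, and to solve it directly in $H^s$ by the Lax--Milgram lemma. What remains is a semilinear wave equation, which is solved by one contraction in $L^1_tH^s$.
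\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Consider an elastic solid filling $\R^d$, and let $x(t,\xi)$ be the position at time $t$ of the particle labelled $\xi$. Its deformation gradient is the matrix $F=(F^i_a)=(\partial x^i/\partial\xi^a)$. The solid is incompressible and neo-Hookean if $\det F=1$ and the stored energy is $\frac12|F|^2$. Hamilton's principle, with a multiplier $p$ (the pressure) for the volume constraint, leads to the equations of motion \emph{in the Lagrangian picture},
\begin{equation}\label{Lag}
\Box x^i+\frac{\partial p}{\partial x^i}=0,\qquad \det F=1,\qquad\text{where}\quad \Box=\frac{\partial^2}{\partial t^2}-\Delta_\xi .
\end{equation}
We abbreviate Lagrangian derivatives by $\dot f=\partial f/\partial t$ and $f_{,a}=\partial f/\partial\xi^a$. Repeated indices are summed from $1$ to $d$. The adjugate of $F$ is denoted by $B$:
\[
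B=\adj F,\qquad B^a_i=\frac{\partial\det F}{\partial F^i_a},\qquad BF=(\det F)\,I .
\]
When $\det F=1$, the pressure term in \eqref{Lag} is $B^T\nabla_\xi p$.

\begin{remark}[Initial conditions]
A matrix $A\in SL(d,\R)$ is fixed throughout. We write $x=A\xi+U$ and prescribe $x(0,\xi)=\phi(\xi)=A\xi+\varphi(\xi)$ and $\dot x(0,\xi)=\psi(\xi)$. The volume constraint and its time derivative require that
\begin{equation}\label{Lag-data}
\det\nabla\phi=1,\qquad (\adj\nabla\phi)^a_i\,\psi^i_{,a}=0 .
\end{equation}
Neither $\varphi$ nor $\psi$ is assumed to be small.
\end{remark}

\emph{In the Euler picture} the unknowns are $v=\dot x$ and $v_a=x_{,a}$, regarded as functions of $(t,x)$. Derivatives in these variables are written $\partial_t$, $\partial_k$. Put $v^i_a=A^i_a+u^i_a$ and $V=(v,u_1,\dots,u_d)$. The equations become
\begin{subequations}\label{Eul}
\begin{align}
&\partial_t v+v\cdot\nabla v-v_a\cdot\nabla u_a+\nabla p=0,\label{Eul-1}\\
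&\partial_t u_a+v\cdot\nabla u_a-v_a\cdot\nabla v=0,\label{Eul-2}\\
&\dv v=0,\qquad \dv u_a=0.\label{Eul-3}
\end{align}
\end{subequations}
Being coordinate vector fields, the $v_a$ also commute:
\begin{equation}\label{commute}
v_a\cdot\nabla v_b=v_b\cdot\nabla v_a .
\end{equation}
We call an element of $H^s(\R^d)$ \emph{admissible} if it satisfies \eqref{Eul-3} and \eqref{commute}. Admissibility of $V(0)$ is a standing assumption here, as it is in \cite{AK}. Solutions of \eqref{Eul} are understood in the sense of distributions.

\bigskip

For $s>d/2+1$, local well-posedness in $H^s$ is classical; see Ebin and Saxton \cite{ES}. For an ideal fluid it already fails at $s=d/2+1$, by Bourgain and Li \cite{BL}. Andersson and Kapitanski \cite[Theorem 1.3]{AK} found that the neo-Hookean solid behaves better. Let
\[
s_0=\tfrac74\quad\text{if } d=2,\qquad\qquad s_0=2\quad\text{if } d=3 .
\]
Assuming that $\curl u_a(0)$ is H\"older continuous with a suitable exponent, they proved existence and uniqueness for $s>s_0$. They proved continuous dependence for $s\ge(7+\sqrt{65})/8$ if $d=2$ and for $s>1+\sqrt{3/2}$ if $d=3$. Their proof starts from smooth solutions and splits the vorticity system into wave and transport parts. It then closes a bootstrap in Besov norms that are moved between the two pictures, passes to the limit, and ends with a Bona--Smith argument. The two dimensions are treated separately.

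The closest later work is that of H.~Zhang \cite{Z}, who recast \eqref{Lag} as a wave--elliptic system and identified the null form in the source of the pressure. For the Lagrangian unknowns, \cite{Z} gives well-posedness and Strichartz bounds for $s>s_0$ with no H\"older condition. Using $X^{s,b}$ spaces it reaches $s>(d+1)/2$, and $s>d/2$ for small data. The pressure is found there from the Eulerian Laplacian, so the nonlinear estimates again move norms between the two pictures; for the return to \eqref{Eul} the reader is referred to \cite{AK}. Z.~Zhang and Zhou \cite{ZZ} treat small data in the critical Besov space by a purely Lagrangian iteration in $U^2$ spaces. For the related system of ideal magnetohydrodynamics, Giardi \cite{G} iterates without the volume constraint and recovers it from a wave equation for $\log\det F$. His deformation starts from the identity, and the pressure is given by a Neumann series.

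\bigskip

The plan of the proof is the following. In Section~\ref{sec:Lag} we work with \eqref{Lag} only. For any deformation, volume preserving or not,
\[
\Box\det F=\dv\,(B\,\Box U+Z),
\]
where $Z$ is a vector field whose divergence is quadratic in the first derivatives of $F$. We therefore drop the constraint and solve
\begin{equation}\label{scheme}
\Box U=-B^T\nabla p,\qquad \dv\,(BB^T\nabla p)=\dv Z ,
\end{equation}
with all derivatives taken in $(t,\xi)$. Then $\Box\det F=0$, and the constraint returns by itself. The elliptic operator in \eqref{scheme} is coercive for a suitable inner product on $H^s$, however large the deformation. Every other operation in \eqref{scheme} is polynomial. So one Strichartz inequality makes the pressure force a locally Lipschitz function of $U$, and Banach's theorem gives existence and Lipschitz dependence together. There are no vorticities, approximate solutions, or Bona--Smith estimates, and no estimate in the iteration involves a change of coordinates. In Section~\ref{sec:Eul} we change coordinates for the data and for the finished solution, and prove uniqueness by the usual $L^2$ estimate.

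The strategy of solving a Lagrangian equation by Picard iteration and deducing Eulerian continuity by composition goes back to Ebin and Marsden \cite{EM}. The wave--elliptic point of view is that of \cite{Z}, and the recovery of the constraint is a polynomial version of the one in \cite{G}. The simplification comes from the form \eqref{scheme} of the equations together with Lemma~\ref{lem:ell}. No result of these papers or of \cite{AK} is used. Besides basic facts about Sobolev spaces and the Fourier transform, we quote the product inequality \eqref{moser} and Hadamard's global inverse function theorem. The Strichartz inequality is classical, and a proof is included in Appendix~\ref{app:Str}.

\begin{theorem}\label{main}
Let $d=2$ or $3$, and let $s>s_0$.
\begin{enumerate}
\item[(a)] For every admissible $V(0)\in H^s$, system \eqref{Eul} has a solution $V\in C([0,T]\to H^s)$, where $T>0$ is a continuous function of $\|V(0)\|_{H^s}$.
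\item[(b)] For any $T_1>0$ there is at most one solution $V\in C([0,T_1]\to H^s)$ with given admissible data. It stays admissible, and $\int_0^{T_1}\|\nabla V(t)\|_\infty^2\,dt<\infty$.
\item[(c)] Let $V$ be as in (b), and let admissible data $V_n(0)$ converge to $V(0)$ in $H^s$. Then for large $n$ the solutions $V_n$ exist on $[0,T_1]$, and $V_n\to V$ in $C([0,T_1]\to H^s)$.
\end{enumerate}
\end{theorem}

This contains the main theorem of \cite{AK}. (There too, $u_a(0)\in H^s$ and the lifespan depends on the norms of both $v(0)$ and $u_a(0)$; see \cite[Section 5]{AK}.) Appendix~\ref{app:null}, which is not needed for Theorem~\ref{main}, shows that the same contraction solves the Lagrangian problem for all $d\ge2$ and $s\ge(d+1)/2$.

\section{Lagrangian picture}\label{sec:Lag}

\subsection{Preliminary notes}

In this section $\nabla$, $\dv$ and $\Delta$ act in $\xi$, and $f'=(\dot f,\nabla f)$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$, and set $\jb{k}=(1+|k|^2)^{1/2}$, $J=(1-\Delta)^{1/2}$, $D=(-\Delta)^{1/2}$. Norms in $t$ are taken over $[0,T]$, where $T\le1$. Implicit constants may depend on $d$, $s$, $A$ and on any indicated subscript, but never on $T$.

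For $\sigma\ge0$ one has the standard inequality \cite[Lemma A.8]{Tao}
\begin{equation}\label{moser}
\|fg\|_{H^\sigma}\lesssim\|f\|_\infty\|g\|_{H^\sigma}+\|f\|_{H^\sigma}\|g\|_\infty .
\end{equation}
Since $s-\frac14>\frac d2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{sob}
\|f\|_\infty\lesssim\|\hat f\|_{L^1}\lesssim\|f\|_{H^{s-1/4}} .
\end{equation}
Thus multiplication by $f\in H^s$ is bounded on $L^2$ and on $H^s$, and by interpolation
\begin{equation}\label{module}
\|fg\|_{H^\sigma}\lesssim\|f\|_{H^s}\|g\|_{H^\sigma},\qquad 0\le\sigma\le s .
\end{equation}

Let $\Pi=\nabla\Delta^{-1}\dv$. In every $H^\sigma$ this is the orthogonal projection onto the subspace $H^\sigma_\nabla$ of curl-free vector fields, and its kernel consists of the divergence-free fields. Looking separately at the frequencies $|k|\le1$ and $|k|>1$, we see that
\begin{equation}\label{Pi}
\|\Pi Z\|_{H^s}\lesssim\|Z\|+\|\dv Z\|_{H^{s-1}} .
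\end{equation}

Let $X$ be the space of $C^1$ maps $U:[0,T]\times\R^d\to\R^d$ with $U'\in C_tH^s$ and $\Box U\in L^1_tH^s$, with the seminorm
\[
\|U\|_X=\|U'(0)\|_{H^s}+\|\Box U\|_{L^1_tH^s}.
\]
If $\nabla\varphi,\psi\in H^s$ and $N\in L^1_tH^s$, there is exactly one $U\in X$ with $U(0)=\varphi$, $\dot U(0)=\psi$ and $\Box U=N$, namely
\begin{equation}\label{duhamel}
U(t)=\varphi+\frac{1-\cos tD}{D^2}\,\Delta\varphi+\frac{\sin tD}{D}\,\psi+\int_0^t\frac{\sin(t-\tau)D}{D}\,N(\tau)\,d\tau .
\end{equation}
Finally, put $Q(f,g)=\dot f\dot g-f_{,a}\,g_{,a}$.

\subsection{Technical inequalities}

We need one hyperbolic and one elliptic lemma. The first rests on the Strichartz inequality
\begin{equation}\label{Str}
\|e^{\pm itD}g\|_{L^2([0,1]\to L^\infty)}\lesssim\|g\|_{H^{s-1}},\qquad s>s_0 ,
\end{equation}
which is the only source of the restriction $s>s_0$.

\begin{lemma}\label{lem:wave}
For $U,\ul U\in X$ and all indices $i,j,a,b$,
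\begin{gather}
\|U'\|_{C_tH^s}\lesssim\|U\|_X,\qquad \|\nabla U'\|_{L^2_tL^\infty}\lesssim\|U\|_X,\label{linear}\\
\|Q(U^i_{,a},\ul U^j_{,b})\|_{L^2_tH^{s-1}}\lesssim\|U\|_X\,\|\ul U\|_X .\label{bilinear}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{duhamel}, $U'$ is a sum of terms $e^{\pm itD}\mu\,U'(0)$ and $\int_0^te^{\pm i(t-\tau)D}\mu\,\Box U(\tau)\,d\tau$, where each $\mu$ is a Fourier multiplier with bounded symbol. Hence \eqref{linear} follows from the unitarity of $e^{\pm itD}$, from \eqref{Str}, and from Minkowski's inequality. By \eqref{moser}, the left side of \eqref{bilinear} is bounded by a multiple of
\[
\|\nabla U'\|_{L^2_tL^\infty}\|\ul U'\|_{C_tH^s}+\|U'\|_{C_tH^s}\|\nabla\ul U'\|_{L^2_tL^\infty},
\]
and \eqref{linear} applies.
\end{proof}

\begin{lemma}\label{lem:ell}
Let $G=G_0+g$ be a real $d\times d$ matrix function, with $G_0$ constant and $\|g\|_{H^s}\le K$. Suppose that $y\cdot G(\xi)y\ge c|y|^2$ for all $\xi,y\in\R^d$, where $c>0$. Then $Lw=\Pi(Gw)$ defines an isomorphism of $H^s_\nabla$, and the norm of $L^{-1}$ is bounded in terms of $c$ and $K$.
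\end{lemma}

\begin{proof}
For all $k,l\in\R^d$,
\[
\big|\jb{k+l}^s-\jb{l}^s\big|\lesssim\jb{k}^s+\jb{k}^{1/4}\jb{l}^{s-1/4}.
\]
Indeed, the first term suffices if $|l|\le|k|$, and otherwise the left side is $\lesssim|k|\jb{l}^{s-1}$ by the mean value theorem. Take $k$ to be the frequency of $g$ and $l$ that of $w$. Young's convolution inequality and \eqref{sob} give
\[
\|J^s(Gw)-GJ^sw\|\lesssim\|g\|_{H^s}\|\hat w\|_{L^1}+\|\jb{k}^{1/4}\hat g\|_{L^1}\|w\|_{H^{s-1/4}}\lesssim K\|w\|_{H^{s-1/4}} .
\]
Now $\|w\|_{H^{s-1/4}}\le\epsilon\|w\|_{H^s}+C_\epsilon\|w\|$ for every $\epsilon>0$. So there is $\Lambda=\Lambda(c,K)>0$ such that, for $w\in H^s_\nabla$,
\[
(Lw,w)_{H^s}=(J^s(Gw),J^sw)\ge\tfrac c2\|w\|_{H^s}^2-c\Lambda\|w\|^2 .
\]
Also $(Lw,w)=(Gw,w)\ge c\|w\|^2$. Therefore
\[
(Lw,w)_{H^s}+\Lambda\,(Lw,w)\ge\tfrac c2\|w\|_{H^s}^2 .
\]
The operator $L$ is bounded by \eqref{module}, and we have shown that it is coercive for the equivalent inner product $(\cdot,\cdot)_{H^s}+\Lambda(\cdot,\cdot)$ on $H^s_\nabla$. By the Lax--Milgram lemma it is invertible, and the last inequality bounds the norm of $L^{-1}$ by $2(1+\Lambda)/c$.
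\end{proof}

\subsection{Derivation of the equation for the pressure}

With any $U\in X$ we associate
\[
F=A+\nabla U,\qquad B=\adj F,\qquad Z^a=Q(B^a_i,U^i).
\]

\begin{lemma}\label{lem:id}
For every $U\in X$,
\begin{equation}\label{id}
\Box\det F=\dv\,(B\,\Box U+Z),\qquad\quad \dv Z=\frac{\partial B^a_i}{\partial F^j_b}\,Q(F^j_b,F^i_a).
\end{equation}
\end{lemma}

\begin{proof}
The functions $U'$, $F$ and $B$ are bounded, and their first derivatives in $(t,\xi)$ lie in $L^1_tL^2$, so the product and chain rules apply to them. Piola's identity $(B^a_i)_{,a}=0$ extends from smooth maps to $C^1$ maps by mollification. It gives
\[
(\det F)'=B^a_i\,(U^i_{,a})'=\big(B^a_i\,(U^i)'\big)_{,a}.
\]
Consequently
\[
\Box\det F=\dv\Big(\frac{\partial}{\partial t}(B\dot U)-(BU_{,b})_{,b}\Big)=\dv\,(B\,\Box U+Z).
\]
Next, $\dv(fY)=Y\cdot\nabla f$ whenever $f\in H^1$ and $Y\in L^2$ is divergence-free. Each first derivative of a column of $B$ is such a field $Y$. Hence $\dv Z=Q(B^a_i,F^i_a)$, and the chain rule finishes the proof.
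\end{proof}

In accordance with \eqref{scheme}, define the pressure force by
\begin{equation}\label{N}
\cN(U)=-B^TL^{-1}\Pi Z,\qquad\text{where}\quad Lw=\Pi(BB^Tw).
\end{equation}
Let $X_R$ be the set of $U\in X$ with $\|U\|_X\le R$ and $\det F=1$ at $t=0$.

\begin{proposition}\label{prop:N}
For every $R$ there are $T_R\in(0,1]$ and $K_R$ such that, if $T\le T_R$, then $\cN$ is well defined on $X_R$, and for $U,\ul U\in X_R$
\[
\|\cN(U)\|_{L^2_tH^s}\le K_R,\qquad \|\cN(U)-\cN(\ul U)\|_{L^2_tH^s}\le K_R\|U-\ul U\|_X .
\]
\end{proposition}

\begin{proof}
Say that a quantity is \emph{controlled} in a normed space if it is a bounded Lipschitz function of $U\in X_R$ with values in that space, with constants independent of $T$. A bounded bilinear operation applied to controlled quantities produces a controlled quantity. We check the three factors in \eqref{N}.

\emph{The factor $B^T$.} By \eqref{linear} and \eqref{module}, $P(F)-P(A)$ is controlled in $C_tH^s$ for every polynomial $P$. So multiplication by $P(F)$ is controlled in $C_t\mathcal L(H^\sigma)$ for $0\le\sigma\le s$, where $\mathcal L$ denotes the bounded operators. This covers $B^T$, and it shows that $L$ is controlled in $C_t\mathcal L(H^s_\nabla)$.

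\emph{The factor $L^{-1}$.} The function $h=\det F-1$ is bounded in $H^s$ and vanishes at $t=0$, while $\dot h=B^a_i\dot F^i_a$ is bounded in $H^{s-1}$. By \eqref{sob} and interpolation,
\[
\|h(t)\|_\infty\lesssim\|h(t)\|_{H^{s-1}}^{1/4}\,\|h(t)\|_{H^s}^{3/4}\lesssim_R T^{1/4}.
\]
Choose $T_R$ so that this forces $\det F\ge\frac12$. From $F^TB^Ty=(\det F)\,y$ we then get $y\cdot BB^Ty=|B^Ty|^2\gtrsim_R|y|^2$. By Lemma~\ref{lem:ell}, $L^{-1}$ exists and is uniformly bounded. The identity $L^{-1}-\ul L^{-1}=L^{-1}(\ul L-L)\ul L^{-1}$ shows that it is continuous in $t$ and controlled in $C_t\mathcal L(H^s_\nabla)$.

\emph{The factor $\Pi Z$.} Since $B'=(\partial B/\partial F)F'$ is controlled in $C_tL^2$ and $U'$ is controlled in $C_tL^\infty$, the field $Z$ is controlled in $C_tL^2$. By \eqref{id} and \eqref{bilinear}, $\dv Z$ is controlled in $L^2_tH^{s-1}$. By \eqref{Pi}, $\Pi Z$ is controlled in $L^2_tH^s$.
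\end{proof}

\subsection{The Cauchy problem}

\begin{theorem}\label{thm:Lag}
For every $R>1$ there is $T>0$ with the following property. If the data satisfy \eqref{Lag-data} and $\|(\psi,\nabla\varphi)\|_{H^s}\le R-1$, then \eqref{Lag} has a solution $x=A\xi+U$ with these data, with $U\in X_R$ and $\nabla p\in L^2_tH^s$. The solutions constructed from two sets of data satisfy
\begin{equation}\label{Lip}
\|U-\ul U\|_X\le2\,\|U'(0)-\ul U'(0)\|_{H^s}.
\end{equation}
\end{theorem}

\begin{proof}
Take $T\le T_R$ with $K_RT^{1/2}\le\frac12$. For $N$ in the closed unit ball of $L^1_tH^s$, let $U_N$ be given by \eqref{duhamel}. Then $U_N\in X_R$ and $\|U_N-U_{\ul N}\|_X=\|N-\ul N\|_{L^1_tH^s}$. By Proposition~\ref{prop:N} and H\"older's inequality in $t$, the map $N\mapsto\cN(U_N)$ is a contraction of that ball. Its fixed point gives $U\in X_R$ with $\Box U=\cN(U)$. For two such solutions,
\[
\|U-\ul U\|_X\le\|U'(0)-\ul U'(0)\|_{H^s}+\tfrac12\|U-\ul U\|_X,
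\]
which is \eqref{Lip}.

The field $w=L^{-1}\Pi Z\in L^2_tH^s$ is curl-free, so $w=\nabla p$ with $p(t,\xi)=\int_0^1\xi\cdot w(t,\lambda\xi)\,d\lambda$. Thus $\Box U=-B^T\nabla p$. Since $\Pi(Z-BB^Tw)=0$, Lemma~\ref{lem:id} gives
\[
\Box\det F=\dv\,(Z-BB^Tw)=0 .
\]
The free wave $\det F-1\in C_tH^s\cap C^1_tH^{s-1}$ has zero Cauchy data by \eqref{Lag-data}. Hence $\det F=1$, and \eqref{Lag} holds.
\end{proof}

\section{Euler picture}\label{sec:Eul}

\subsection{Volume preserving diffeomorphisms}

Let $\cD_A$ be the set of $C^1$ maps $\phi:\R^d\to\R^d$ with $\nabla\phi-A\in H^s$ and $\det\nabla\phi=1$, with the metric $|\phi(0)-\ul\phi(0)|+\|\nabla\phi-\nabla\ul\phi\|_{H^s}$. Statements like the next one are well known, cf.\ \cite{EM,IKT}.

\begin{lemma}\label{lem:diff}
Every $\phi\in\cD_A$ is a bi-Lipschitz $C^1$ diffeomorphism of $\R^d$. The maps
\[
H^s\times\cD_A\ni(f,\phi)\mapsto f\circ\phi^{\pm1}\in H^s,\qquad\quad \cD_A\ni\phi\mapsto\phi^{-1}\in\cD_{A^{-1}}
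\]
are continuous and take bounded sets to bounded sets.
\end{lemma}

\begin{proof}
Let $F=\nabla\phi$ and $B=\adj F=F^{-1}$. By \eqref{module}, $B-A^{-1}\in H^s$, so $F$ and $B$ are bounded. Hadamard's theorem \cite{H} says that a $C^1$ map of $\R^d$ whose Jacobian matrix has a uniformly bounded inverse is a diffeomorphism. This proves the first claim.

Composition with $\phi^{\pm1}$ is an isometry of $L^2$ and is bounded on $H^1$. By interpolation it is bounded on $H^\sigma$ for $0\le\sigma\le1$. The formulas
\[
\nabla(f\circ\phi)=F^T\,\big((\nabla f)\circ\phi\big),\qquad \nabla(f\circ\phi^{-1})=(B^T\nabla f)\circ\phi^{-1}
\]
and \eqref{module} carry boundedness from $H^\sigma$ to $H^{\sigma+1}$ whenever $0\le\sigma\le s$. So both compositions are bounded on $H^\sigma$ for $0\le\sigma\le s+1$, uniformly for $\phi$ in bounded sets.

Let $\phi_n\to\phi$ in $\cD_A$. Then $\phi_n\to\phi$ pointwise, and $\phi_n^{-1}\to\phi^{-1}$ pointwise because the $\phi_n^{-1}$ are uniformly Lipschitz. If $f\in C_c^\infty$, the functions $f\circ\phi_n^{\pm1}$ converge pointwise to $f\circ\phi^{\pm1}$ and have the same $L^2$ norm as their limit. So they converge in $L^2$. They are bounded in $H^{s+1}$, so they converge in $H^s$. Density of $C_c^\infty$ and the uniform bound on $H^s$ now give joint continuity in $(f,\phi)$. The claims about $\phi^{-1}$ follow from $\nabla(\phi^{-1})-A^{-1}=(B-A^{-1})\circ\phi^{-1}$ and $|\phi^{-1}(0)|\le\|B\|_\infty|\phi(0)|$.
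\end{proof}

The second lemma produces Lagrangian data from Eulerian data.

\begin{lemma}\label{lem:data}
To each admissible $V\in H^s$ one can assign $\phi\in\cD_A$ with $\phi(0)=0$ and $\phi_{,a}=v_a\circ\phi$. With $\psi=v\circ\phi$, conditions \eqref{Lag-data} hold. The map $V\mapsto(\phi,\psi)\in\cD_A\times H^s$ is continuous and takes bounded sets to bounded sets.
\end{lemma}

\begin{proof}
Let $M=(v^i_a)$, $E=\adj M$ and $\rho=\det M$. By \eqref{commute} and \eqref{Eul-3},
\[
v^k_a\,\partial_k\rho=E^b_i\,v^k_a\,\partial_kv^i_b=E^b_i\,v^k_b\,\partial_kv^i_a=\rho\,\dv v_a=0 .
\]
Multiplying by $E^a_j$ gives $\rho\,\partial_j\rho=0$, so $\rho^2$ is constant. As $\rho$ is continuous and tends to $1$ at infinity, $\rho=1$. Thus $E^c_iv^i_b=\delta^c_b$. Differentiating this relation, we find
\[
(\partial_kE^c_i-\partial_iE^c_k)\,v^k_a\,v^i_b=-E^c_i\,(v^k_a\,\partial_kv^i_b-v^k_b\,\partial_kv^i_a)=0 .
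\]
The $v_a$ form a basis at each point, so the rows of the continuous matrix $E$ are curl-free. Hence $E=\nabla\eta$ for a unique $C^1$ map $\eta$ with $\eta(0)=0$. By \eqref{module}, $\eta\in\cD_{A^{-1}}$, and $V\mapsto\eta$ is continuous and bounded on bounded sets. Put $\phi=\eta^{-1}$. Then $\nabla\phi=M\circ\phi$ and $(\adj\nabla\phi)^a_i\,\psi^i_{,a}=(\dv v)\circ\phi=0$. Lemma~\ref{lem:diff} gives the rest.
\end{proof}

\subsection{Low regularity well-posedness}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Existence.} Fix an integer $j\ge1$. By Lemma~\ref{lem:data} and Theorem~\ref{thm:Lag}, there is $\tau_j>0$ such that every admissible $V(0)$ with $\|V(0)\|_{H^s}\le j$ gives rise to a solution $x=A\xi+U$ of \eqref{Lag} on $[0,\tau_j]$. The curve $t\mapsto x(t)=x(t,\cdot)$ is continuous in $\cD_A$. By Lemma~\ref{lem:diff},
\begin{equation}\label{V}
V(t)=U'(t)\circ x(t)^{-1}
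\end{equation}
belongs to $C([0,\tau_j]\to H^s)$, and it takes the given value at $t=0$.

The change of variables $(t,\xi)\mapsto(t,x(t,\xi))$ is $C^1$ and bi-Lipschitz. On functions with locally integrable first derivatives, such as $U'$, it turns $\partial/\partial t$ into $\partial_t+v\cdot\nabla$ and $\partial/\partial\xi^a$ into $v_a\cdot\nabla$. So the wave equation in \eqref{Lag} becomes \eqref{Eul-1}, and the equality of the mixed second derivatives of $U$ becomes \eqref{Eul-2} and \eqref{commute}. The relation $B^a_i(U^i_{,a})'=(\det F)'=0$ becomes \eqref{Eul-3}. Since $\|\nabla_xV\|_\infty\lesssim\|B\|_\infty\|\nabla_\xi U'\|_\infty$, estimate \eqref{linear} gives
\begin{equation}\label{gradV}
\int_0^{\tau_j}\|\nabla V(t)\|_\infty^2\,dt<\infty .
\end{equation}
We may assume that $\tau_j$ decreases with $j$. The piecewise linear function with $T(j-1)=\tau_j$ satisfies $T\le\tau_j$ on $[j-1,j]$, and so it serves in (a).

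\medskip
\emph{Uniqueness.} Let $V$ be the solution just constructed, and let $\ul V\in C_tH^s$ be any solution with the same data. For either solution, \eqref{Eul-1} shows that $\nabla p$, integrated against a test function of $t$, lies in $L^2$. It is curl-free, so it is annihilated by $1-\Pi$. Applying $1-\Pi$ to \eqref{Eul-1} and using \eqref{Eul-2}, we see that both solutions lie in $C^1_tL^2$, with pressure gradients in $C_tL^2$. The difference $\tilde V=\ul V-V$ satisfies
\begin{align*}
\partial_t\tilde v+\ul v\cdot\nabla\tilde v-\ul v_a\cdot\nabla\tilde u_a+\nabla\tilde p&=\tilde u_a\cdot\nabla u_a-\tilde v\cdot\nabla v,\\
\partial_t\tilde u_a+\ul v\cdot\nabla\tilde u_a-\ul v_a\cdot\nabla\tilde v&=\tilde u_a\cdot\nabla v-\tilde v\cdot\nabla u_a .
\end{align*}
Take the $L^2$ inner products with $\tilde v$ and $\tilde u_a$, and add. The pressure drops out. The transport terms on the left contribute
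\[
\int\tfrac12\,\ul v\cdot\nabla|\tilde V|^2-\ul v_a\cdot\nabla(\tilde v\cdot\tilde u_a)\,dx=0,
\]
because $\ul v$ and $\ul v_a$ are bounded and divergence-free and $\tilde V\in H^1$. Hence
\[
\frac{d}{dt}\|\tilde V\|^2\lesssim\|\nabla V\|_\infty\|\tilde V\|^2 .
\]
By \eqref{gradV} and Gronwall's inequality, $\ul V=V$ as long as both are defined.

\medskip
\emph{Continuous dependence.} Let $V_n(0)\to V(0)$ in $H^s$, all admissible and of norm at most $j$. By Lemma~\ref{lem:data}, \eqref{Lip} and \eqref{linear}, $U_n'\to U'$ in $C([0,\tau_j]\to H^s)$. Since $x_n(t,0)=\int_0^t\dot U_n(\tau,0)\,d\tau$, also $x_n(t)\to x(t)$ in $\cD_A$, uniformly in $t$. By \eqref{V} and Lemma~\ref{lem:diff}, $V_n(t_n)\to V(t)$ in $H^s$ whenever $t_n\to t$. As $[0,\tau_j]$ is compact and $V$ is continuous, $V_n\to V$ in $C([0,\tau_j]\to H^s)$.

\medskip
Finally, let $V\in C([0,T_1]\to H^s)$ be any solution with admissible data. Choose an integer $j>\sup_t\|V(t)\|_{H^s}$, and divide $[0,T_1]$ into finitely many intervals of length at most $\tau_j$. Applying the three steps above on these intervals in turn proves (b) and (c).
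\end{proof}

\appendix

\section{Strichartz estimate}\label{app:Str}

Inequality \eqref{Str} is a simple case of the estimates in \cite{GV}. We recall the usual duality proof. Note that $s_0-1=(d+1)/4$ for $d=2,3$. By complex conjugation it is enough to treat the sign $+$.

Let $\chi\in C_c^\infty(0,\infty)$ be real, let $\lambda\ge1$, and put $S_\lambda g=e^{itD}\chi(D/\lambda)g$ for $0\le t\le1$. The operator $S_\lambda S_\lambda^*$ is convolution in $(t,\xi)$ with $\lambda^d\,\Gamma(\lambda t,\lambda\xi)$, where
\[
\Gamma(t,\xi)=(2\pi)^{-d}\int_0^\infty\!\!\int_{S^{d-1}}e^{ir(t+\omega\cdot\xi)}\,\chi(r)^2\,r^{d-1}\,d\omega\,dr .
\]
We have $|\Gamma(t,\xi)|\lesssim(1+|t|)^{-(d-1)/2}$. This is clear for $|t|\le1$. For $|t|>1$, integrate by parts in $r$ if $|\xi|\le|t|/2$, and otherwise use the bound $|\int_{S^{d-1}}e^{i\omega\cdot y}d\omega|\lesssim|y|^{-(d-1)/2}$. By Young's inequality in $t$,
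\begin{align*}
\|S_\lambda\|^2_{L^2\to L^2_tL^\infty}=\|S_\lambda S_\lambda^*\|_{L^2_tL^1\to L^2_tL^\infty}
&\lesssim\lambda^d\int_0^1(1+\lambda t)^{-(d-1)/2}\,dt\\
&\lesssim\lambda^{(d+1)/2}\log(1+\lambda).
\end{align*}
Now decompose $g$ dyadically in frequency. The part with $|k|\lesssim1$ is handled by \eqref{sob}. The part with $|k|\simeq\lambda=2^n$ contributes at most a multiple of
\[
\lambda^{(d+1)/4-(s-1)}\,\big(\log(1+\lambda)\big)^{1/2}\,\|g\|_{H^{s-1}},
\]
and these bounds are summable over $n\ge0$ when $s>s_0$.

\section{Null form estimate}\label{app:null}

The proof of Theorem~\ref{thm:Lag} uses \eqref{Str} only through \eqref{bilinear}. Everything else in it holds for $d\ge2$ and $s>\frac d2+\frac14$. The special form of $Q$, not used so far, gives \eqref{bilinear} in a larger range. The estimate below is of the type introduced by Klainerman and Machedon \cite{KM}, and the idea of applying such estimates to \eqref{Lag} is due to Zhang \cite{Z}.

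\begin{proposition}
Inequality \eqref{bilinear}, and hence Theorem~\ref{thm:Lag}, holds for all $d\ge2$ and $s\ge(d+1)/2$.
\end{proposition}

\begin{proof}
Put $\sigma=s-1\ge(d-1)/2$. For a component $f$ of $\nabla U$ or $\nabla\ul U$, let $f_\pm=\dot f\pm iDf$. Then
\[
\widehat{f'}=\frac12\sum_\pm\Big(1,\pm\frac{k}{|k|}\Big)\hat f_\pm,\qquad
f_\pm(t)=e^{\pm itD}f_\pm(0)+\int_0^te^{\pm i(t-\tau)D}\,\Box f(\tau)\,d\tau .
\]
By Minkowski's inequality it suffices to treat two free half-waves. That is, for signs $\epsilon,\delta=\pm1$ we must bound the $L^2(\R^{1+d})$ norm of
\[
I(t,\zeta)=\jb{\zeta}^\sigma\int e^{it(\epsilon|k|+\delta|l|)}\,m\,a(k)\,b(l)\,dl,\qquad k=\zeta-l,\quad m=1-\epsilon\delta\,\frac{k\cdot l}{|k||l|}\in[0,2],
\]
by a multiple of $\|\jb{k}^\sigma a\|\,\|\jb{l}^\sigma b\|$. By symmetry we may restrict the integral to $|l|\le|k|$, where $\jb{\zeta}\lesssim\jb{k}$. Write $l=r\omega$ and $I=\int_{S^{d-1}}I_\omega\,d\omega$. If $\zeta\notin\R\omega$, the phase $r\mapsto\epsilon|\zeta-r\omega|+\delta r$ has the nonvanishing derivative $\delta m$. Take the phase as the variable of integration and apply Plancherel's theorem in $t$:
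\[
\int|I_\omega(t,\zeta)|^2\,dt\lesssim\int_0^\infty m\,\jb{k}^{2\sigma}|a(k)|^2\,|b(r\omega)|^2\,r^{2(d-1)}\,dr .
\]
Integrating in $\zeta$ and $\omega$, we obtain
\[
\|I\|^2_{L^2(\R^{1+d})}\lesssim\int_{S^{d-1}}\|I_\omega\|^2_{L^2(\R^{1+d})}\,d\omega\lesssim\|\jb{k}^\sigma a\|^2\,\big\||l|^{(d-1)/2}b\big\|^2 ,
\]
and $|l|^{(d-1)/2}\le\jb{l}^\sigma$.
\end{proof}

This gives existence and Lipschitz dependence for \eqref{Lag} in the large data range of \cite{Z} and at its endpoint. Formula \eqref{V} still defines a solution of \eqref{Eul} in $C_tH^s$. We do not claim uniqueness in $C_tH^s$ in this larger range, because our proof of it uses \eqref{gradV}.

\end{document}
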